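\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof of the asymptotic formula for\\ percolating sets in the Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In $r$-neighbor bootstrap percolation, a vertex of a graph $G$ turns active as soon as $r$ of its neighbors are active. Let $m(G,r)$ be the least number of initially active vertices needed to activate all of $G$. A theorem of Bidgoli, Mohammadian and Tayfeh-Rezaie says that the Hamming graph $K_n^d$ satisfies $m(K_n^d,r)=\frac{1+o(1)}{(d+1)!}r^d$ if $r<n$, $d\to\infty$ and $d=o(\sqrt r)$. We give a short proof by showing that
$$\frac{1}{d+1}\binom{r+d}{d}\leqslant m\!\left(K_n^d,r\right)\leqslant\frac1d\binom{r+2d-1}{d}$$
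whenever $1\leqslant r<n$. The lower bound is a single dimension count. The upper bound, which improves theirs, comes from activating every $d$th layer of a simplex. A variant of this construction gives the asymptotic value of $m(K_n^d,r)$ as $d\to\infty$ for all $1\leqslant r<n$. \\

\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C35, 60K35.
\end{abstract}

\section{Introduction}

Bootstrap percolation is a model for the spread of activity through a network. It goes back to the work of Chalupa, Leath and Reich \cite{cha} on magnetic systems. Its extremal theory asks how few active vertices are enough to reach the whole network.

All graphs below are finite and simple. Let $G$ be a graph and let $r$ be a positive integer. In the $r$-{\sl neighbor bootstrap percolation process}, the vertices of a set $A\subseteq V(G)$ are active at the outset, and each round adds to the active set all vertices having $r$ or more neighbors in it. If every vertex is eventually active, then $A$ is called a {\sl percolating set}. We write $m(G,r)$ for the size of a smallest such set. See \cite{ham,mor,noel} for results on hypercubes, grids and tori, and \cite{gra} for the process on Hamming graphs with a random initial set.

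Put $[\![n]\!]=\{0,1,\ldots,n-1\}$. The {\sl Hamming graph} $K_n^d$ has vertex set $[\![n]\!]^d$, and its edges join the tuples that differ in exactly one coordinate. The {\sl weight} of a vertex $x$ is $|x|=x_1+\cdots+x_d$, and $e_i$ stands for the $i$th unit vector. Recall that there are $\binom{k+d}{d}$ tuples of $d$ nonnegative integers with sum at most $k$.

The main theorem of Bidgoli, Mohammadian and Tayfeh-Rezaie \cite[Theorem 4.4 and Corollary 4.5]{bid} has two parts. The first is that, for $n\geqslant r+1$, $d\geqslant2$ and $\delta=(d-2)/(d-1)$,
\begin{equation}\label{old}
\frac1r\binom{r+d}{d+1}\leqslant m\!\left(K_n^d,r\right)\leqslant\frac{(r+2d-1)^d-\delta^2(r-2)^d}{2\cdot d!}.
\end{equation}
The second is that, if moreover $d\to\infty$ and $d=o(\sqrt r)$, then
\begin{equation}\label{asym}
m\!\left(K_n^d,r\right)=\frac{1+o(1)}{(d+1)!}\,r^d.
\end{equation}

In this paper, we prove both parts directly, with a smaller upper bound. The proof occupies Sections \ref{poly} and \ref{multi}. It needs no auxiliary process on edges, no recursion over Cartesian factors and no lattice point estimates. Section \ref{all} is a supplement which gives an asymptotic formula without the hypothesis $d=o(\sqrt r)$.

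\section{Polynomial method}\label{poly}

The lower bound in \eqref{old} is derived in \cite{bid} from the weak saturation number of a star. That number is computed by the method of Hambardzumyan, Hatami and Qian \cite{ham}, which places univariate polynomials on the vertices so that neighbors agree at the color of their common edge. The work in \cite{bid}, as in its extension \cite{mir}, lies in building many such families recursively and proving that they are linearly independent.

We keep the propagation idea of \cite{ham}, and our edge coloring is an additive version of the one in \cite{bid}. The new step is to represent the vertices by lines in $\mathbb{R}^{d+1}$ so that adjacent vertices give intersecting lines. It is then enough to follow the zeros of one multivariate polynomial, as Balister, Bollob\'as, Lee and Narayanan \cite{balister} did for line percolation.

We use one standard fact: a real polynomial in $d$ variables of degree less than $n$ which vanishes on a product of $d$ sets of size $n$ is zero. To see this, apply the bound on the number of roots of a univariate polynomial to one variable at a time.

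\begin{lemma}\label{lower}
If $n,r,d$ are positive integers and $n\geqslant r+1$, then $m(K_n^d,r)\geqslant\frac1r\binom{r+d}{d+1}$.
\end{lemma}

\begin{proof}
For this proof only, relabel the vertices so that the $i$th coordinate ranges over $n$ real numbers in the interval $[i,i+1)$. To each vertex $x$ assign the parametrized line
$$L_x(t)=\big(t,\ x_1(t-x_1),\ \ldots,\ x_d(t-x_d)\big).$$
If $x$ and $y$ differ only in coordinate $i$, put $c(xy)=x_i+y_i$. At $t=c(xy)$, both $x_i(t-x_i)$ and $y_i(t-y_i)$ equal $x_iy_i$, so
\begin{equation}\label{meet}
L_x\big(c(xy)\big)=L_y\big(c(xy)\big).
\end{equation}
For a fixed $x$, distinct neighbors $y$ give distinct numbers $c(xy)$, because $c(xy)\in[2i,2i+2)$ determines first $i$ and then $y_i$.

Suppose that $A$ is a percolating set with $r|A|<\binom{r+d}{d+1}$. The real polynomials $F$ in $d+1$ variables of total degree at most $r-1$ form a space of dimension $\binom{r+d}{d+1}$. Each $F\circ L_x$ is a polynomial in $t$ of degree at most $r-1$, so the condition $F\circ L_x=0$ amounts to $r$ homogeneous linear equations on $F$. Hence some $F\neq0$ satisfies $F\circ L_x=0$ for all $x\in A$.

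If a vertex $x$ has $r$ neighbors $y$ with $F\circ L_y=0$, then \eqref{meet} provides $r$ distinct roots of $F\circ L_x$, and so $F\circ L_x=0$. As $A$ percolates, it follows that $F\circ L_x=0$ for every vertex $x$.

Now fix $t<0$. The map $s\mapsto s(t-s)$ is strictly decreasing for $s>0$. Therefore, as $x$ runs over all vertices, the last $d$ coordinates of $L_x(t)$ run over a product of $d$ sets of size $n$. The polynomial $F(t,\cdot\,)$ vanishes on this product, so it is zero. Thus $F$ vanishes on the whole half-space $t<0$, which contradicts $F\neq0$.
\end{proof}

\section{Multi-dimensional Hamming graphs}\label{multi}

The percolating set behind \eqref{old} is obtained in \cite{bid} by placing simplices at $2^{d-1}$ corners of $[\![n]\!]^d$ and cutting a slanted simplex out of each. Its analysis takes the two-dimensional case, two further inductions and an estimate for the number of lattice points in a simplex. We use a single corner and keep only the weights $r,r-d,r-2d,\ldots$. The vertices are then activated in order of weight, a familiar device on grids and hypercubes \cite{linear,mor}, which here takes the following form.

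\begin{lemma}\label{sweep}
Let $A\subseteq[\![n]\!]^d$. Suppose that every vertex $x\notin A$ with $|x|<r$ has at least $r-|x|$ neighbors in $A$ of weight greater than $|x|$. Then $A$ is a percolating set of $K_n^d$.
\end{lemma}

\begin{proof}
A vertex $x$ has exactly $|x|$ neighbors of smaller weight, since its $i$th coordinate can be lowered in $x_i$ ways. So, once all vertices of smaller weight are active, $x$ either lies in $A$ or has at least $r$ active neighbors. The lemma follows by induction on the weight.
\end{proof}

\begin{theorem}\label{main}
If $n,r,d$ are positive integers and $n\geqslant r+1$, then
$$\frac{1}{d+1}\binom{r+d}{d}\leqslant m\!\left(K_n^d,r\right)\leqslant\frac1d\binom{r+2d-1}{d}.$$
\end{theorem}

\begin{proof}
Since $\frac1r\binom{r+d}{d+1}=\frac1{d+1}\binom{r+d}{d}$, the first inequality is Lemma \ref{lower}. For the second, let $W$ be the set of nonnegative terms of the sequence $r,r-d,r-2d,\ldots$, and let
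$$A=\Big\{x\in[\![n]\!]^d \,\Big|\, |x|\in W\Big\}.$$
Take a vertex $x$ with $|x|<r$. Exactly $\lceil(r-|x|)/d\rceil$ elements $k$ of $W$ exceed $|x|$. Each of them gives $d$ neighbors of $x$ in $A$ of weight $k$, namely $x+(k-|x|)e_i$ for $i=1,\ldots,d$. These tuples are vertices because $k\leqslant r\leqslant n-1$. In total we have found at least $r-|x|$ neighbors, so $A$ percolates by Lemma \ref{sweep}.

The number $N_k=\binom{k+d-1}{d-1}$ of tuples of $d$ nonnegative integers with sum $k$ is nondecreasing in $k$. Hence
\begin{equation*}
d|A|=\sum_{k\in W}dN_k\leqslant\sum_{k\in W}\big(N_k+\cdots+N_{k+d-1}\big)\leqslant\sum_{k=0}^{r+d-1}N_k=\binom{r+2d-1}{d}.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{maincor}
If $n,r,d$ are positive integers and $n\geqslant r+1$, then
$$\frac{r^d}{(d+1)!}\leqslant m\!\left(K_n^d,r\right)\leqslant\frac{(r+2d-1)^d}{d\cdot d!}\leqslant\left(1+\frac1d\right)e^{2d^2/r}\frac{r^d}{(d+1)!}.$$
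Moreover, \eqref{old} holds for $d\geqslant2$, and \eqref{asym} holds when $d\to\infty$ and $d=o(\sqrt r)$.
\end{cor}

\begin{proof}
The displayed inequalities follow from Theorem \ref{main}, the bounds $(a-d)^d\leqslant d!\binom ad\leqslant a^d$ for integers $a\geqslant d$, and $1+2d/r\leqslant e^{2d/r}$. They give \eqref{asym} at once. The lower bound in \eqref{old} is Lemma \ref{lower}. The upper bound in \eqref{old} follows from the display, since $(r-2)^d\leqslant(r+2d-1)^d$ and, for $d\geqslant2$,
\begin{equation*}
\frac{1-\delta^2}{2}=\frac{2d-3}{2(d-1)^2}=\frac1d+\frac{d-2}{2d(d-1)^2}\geqslant\frac1d.\qedhere
\end{equation*}
\end{proof}

For $d=o(\sqrt r)$, whether or not $d$ is bounded, we thus have $m(K_n^d,r)\leqslant(1+o(1))\frac1d\cdot\frac{r^d}{d!}$. The corresponding statement in \cite[Corollary 4.5]{bid} has $\frac{2d-3}{2(d-1)^2}$ in place of $\frac1d$, which is larger for every $d\geqslant3$.

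The improvement also matters for the range of \eqref{asym}. From $(r+2d-1)^d\geqslant r^d+d(2d-1)r^{d-1}$ and $(r-2)^d\leqslant r^d$, the right side of \eqref{old} is at least $(1+d^3/r)\,r^d/(d+1)!$. So \eqref{old} by itself yields \eqref{asym} only when $d=o(r^{1/3})$, whereas Corollary \ref{maincor} covers the whole range $d=o(\sqrt r)$.

\section{Arbitrary thresholds}\label{all}

When $r$ is small compared with $d^2$, the two bounds in Theorem \ref{main} are far apart. One can close the gap by replacing the weight modulo $d$ with another linear form modulo a prime. Choosing a residue class of a linear form by averaging is a standard idea in coding theory; see Graham and Sloane \cite{gs}.

\begin{theorem}\label{prime}
Let $n,r,d$ be positive integers with $r<n$, and let $p\leqslant d$ be a prime. Then
$$m\!\left(K_n^d,r\right)\leqslant\frac1p\binom{r+d}{d}.$$
\end{theorem}

\begin{proof}
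Choose nonzero elements $\gamma_1,\ldots,\gamma_d$ of $\mathbb{F}_p$ so that every nonzero element occurs among them, and put $f(x)=\gamma_1x_1+\cdots+\gamma_dx_d$. By averaging, there is $a\in\mathbb{F}_p$ for which
$$A=\Big\{x\in[\![n]\!]^d \,\Big|\, |x|\leqslant r \text{ and } f(x)=a\Big\}$$
has at most $\frac1p\binom{r+d}{d}$ elements.

Let $x\notin A$ be a vertex with $|x|<r$. Then $b=a-f(x)$ is nonzero. Write $r-|x|=qp+s$ with $0\leqslant s<p$. For $1\leqslant j\leqslant qp+s$, the vertex $x+je_i$ lies in $A$ exactly when $j\gamma_i=b$ in $\mathbb{F}_p$. For each $i$, this equation has $q$ solutions $j\in\{1,\ldots,qp\}$. Each of the remaining $s$ values of $j$ is nonzero modulo $p$, so it solves the equation for at least one $i$. Hence $x$ has at least $qd+s\geqslant r-|x|$ neighbors in $A$ of greater weight, and Lemma \ref{sweep} applies.
\end{proof}

By the prime number theorem, the largest prime not exceeding $d$ is $(1-o(1))d$. Together with the lower bound in Theorem \ref{main}, this gives the following.

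\begin{cor}\label{uniform}
As $d\to\infty$, uniformly over all integers $n$ and $r$ with $1\leqslant r<n$,
$$m\!\left(K_n^d,r\right)=\frac{1+o(1)}{d+1}\binom{r+d}{d}.$$
\end{cor}

\section{Concluding remarks}

Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mir} proved that $m(K_n^d,r)=(1+o(1))d^{r-1}/r!$ for fixed $n\geqslant2$ and $r$, extending the theorem of Morrison and Noel \cite{mor} on hypercubes. Corollary \ref{uniform} contains both \eqref{asym} and the case $n>r$ of that result. Our constructions do not cover $n\leqslant r$.

For fixed $d$ and $r\to\infty$ with $r<n$, Theorem \ref{main} places $d!\,m(K_n^d,r)/r^d$ between $\frac1{d+1}$ and $\frac1d+o(1)$. The upper value is correct for $d=1$, and also for $d=2$, where $m(K_n^2,r)=\lfloor(r+1)^2/4\rfloor$ by \cite[Theorem 2.1]{bid}. We do not know whether it is correct for $d\geqslant3$.

\begin{thebibliography}{99}

\bibitem{balister} P. Balister, B. Bollob\'as, J. Lee and B. Narayanan, Line percolation, {\sl Random Structures Algorithms} 52 (2018), 597--616.

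\bibitem{linear} J. Balogh, B. Bollob\'as, R. Morris and O. Riordan, Linear algebra and bootstrap percolation, {\sl J. Combin. Theory Ser. A} 119 (2012), 1328--1335.

\bibitem{bid} M.R. Bidgoli, A. Mohammadian and B. Tayfeh-Rezaie, Percolating sets in bootstrap percolation on the Hamming graphs, arXiv:1905.01942 (2019). Published as: Percolating sets in bootstrap percolation on the Hamming graphs and triangular graphs, {\sl European J. Combin.} 92 (2021), 103256. All numbering and comparisons above refer to the arXiv version.

\bibitem{cha} J. Chalupa, P.L. Leath and G.R. Reich, Bootstrap percolation on a Bethe lattice, {\sl J. Phys. C} 12 (1979), L31--L35.

\bibitem{gs} R.L. Graham and N.J.A. Sloane, Lower bounds for constant weight codes, {\sl IEEE Trans. Inform. Theory} 26 (1980), 37--43.

\bibitem{gra} J. Gravner, C. Hoffman, J. Pfeiffer and D. Sivakoff, Bootstrap percolation on the Hamming torus, {\sl Ann. Appl. Probab.} 25 (2015), 287--323.

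\bibitem{ham} L. Hambardzumyan, H. Hatami and Y. Qian, Lower bounds for graph bootstrap percolation via properties of polynomials, {\sl J. Combin. Theory Ser. A} 174 (2020), 105253.

\bibitem{mir} M. Miralaei, A. Mohammadian and B. Tayfeh-Rezaie, Bootstrap percolation on the Hamming graphs, arXiv:2403.05927 (2024).

\bibitem{mor} N. Morrison and J.A. Noel, Extremal bounds for bootstrap percolation in the hypercube, {\sl J. Combin. Theory Ser. A} 156 (2018), 61--84.

\bibitem{noel} J.A. Noel, Optimal and near-optimal constructions for bootstrap percolation in hypercubes, arXiv:2604.15534 (2026).

\end{thebibliography}

\end{document}
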